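\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathbb{O}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf THE FIRST FUNDAMENTAL THEOREM\\[1mm] FOR SPIN(9) AND SPIN(10)}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small{\bf Abstract.}
A {\em spinor} is an element of the $16$-dimensional spin module $S$ of $G=\Spin(9,\C)$, or of a
$16$-dimensional half-spin module $S$ of $G=\Spin(10,\C)$.
A {\em first fundamental theorem} for $(G,S)$ is a finite list of polynomials whose polarizations
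generate the $G$-invariant polynomials in any number $m$ of spinors.
For the smaller spin groups such lists follow from work of Weyl and of Schwarz.

We give the list for both groups, and determine a minimal generating space as a $\GL(m)$-module.
For $\Spin(9)$ it consists of eight Schur modules, of degree at most $10$.
For $\Spin(10)$ it consists of nine, of degree at most $20$.
The proof rests on a reduction of chord diagrams, and needs no machine computation.
}

\section{Introduction}

Let $d\in\{9,10\}$, let $V=\C^d$ with its standard bilinear form $\ip{\,,}$ and basis
$e_1,\ldots,e_d$, and let $G:=\Spin(V)$.
Let $S$ be the spin module if $d=9$, and one of the two half-spin modules if $d=10$.
So $\dim S=16$.
The Clifford algebra of $V$ acts irreducibly on $S$ if $d=9$, and on $S\oplus S^*$ if $d=10$,
in which case vectors interchange the two summands.
This Clifford module carries an invariant symmetric form $\ip{\,,}$ for which each $v\in V$ is
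self-adjoint.
(If $d=10$, it is the pairing of $S$ with $S^*$, so that $S$ is isotropic.)
For $x,y\in S$, define $x\circ y=y\circ x\in V$ by $\ip{x\circ y,v}=\ip{x,vy}$.
Then the {\em Clifford relation} and the {\em Fierz identity} read
\begin{equation}\label{basic}
uv+vu=2\ip{u,v}\qquad\text{and}\qquad (x\circ x)x=\ip{x,x}x,
\end{equation}
for $u,v\in V$ and $x\in S$.

Concretely, let $\Oc$ be the complexified octonions (cf.\ [7]).
For $d=9$ one can take $S=\Oc\oplus\Oc$, $V=\Oc\oplus\C$, and
\begin{equation}\label{model}
(p,q)\circ(p',q')=(pq'+p'q,\ \ip{p,p'}-\ip{q,q'}).
\end{equation}
For $d=10$ one takes two copies of this space as $S$ and $S^*$, and lets $e_{10}$ act as
$\mathrm{i}$ from $S$ to $S^*$ and as $-\mathrm{i}$ from $S^*$ to $S$.
In particular, $\Spin(9)$ acts on $S$ as a subgroup of $\Spin(10)$.

We consider the algebra $R:=\mathcal{O}(S^m)^G$ of invariant polynomials in $m$ spinors, and ask
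for generators that are valid for all $m$.
Weyl [15] answered this question for the standard modules of the classical groups.
Through the exceptional isomorphisms and triality, this covers an irreducible spinor module of
$\Spin(d)$ for $d\leq 6$ and $d=8$.
Schwarz [14] answered it for $G_2$ and $\Spin(7)$.
So $d=9$ and $d=10$ are the next cases.
Moreover, among the compact connected linear groups that are transitive on a sphere, $\Spin(9)$ is
the only one whose vector invariants cannot be read off from [14] and [15].

To our knowledge, generators have so far been determined only for small $m$.
For $m\leq 3$ the algebra $R$ is a polynomial ring (Schwarz [13]).
Invariants of four spinors occur in the gauge theories of Cs\'aki, Schmaltz, and Skiba [4], and
Berkooz, Cho, Kraus, and Strassler [2] describe invariants of low degree for $\Spin(10)$ and
arbitrary $m$.
In their study of $\Spin(9)$-invariant valuations, Kotrbat\'y and Wannerer [9] prove a first
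fundamental theorem for the stabilizer $\Spin(7)$ of a unit spinor.
It is also known that all invariants are linear combinations of contraction diagrams
(cf.\ Cvitanovi\'c [5], McNamara and Savage [10]), but this gives an infinite list.

To state the result, let $R_+$ be the ideal of invariants without constant term.
Any minimal $\GL(m)$-stable generating space of $R$ is isomorphic to $R_+/R_+^2$.
For a partition $\lambda$, let $\mathbb{S}_\lambda\C^m$ be the Schur module.
It has degree $|\lambda|$, and is $0$ if $\lambda$ has more than $m$ rows.

In the formulas below, $v_i$ abbreviates $y_i\circ z_i$, for spinor variables $y_i,z_i$.
If $d=9$, let $\Omega$ be a nonzero invariant alternating $8$-form on $S$, which is unique up to a
scalar (Brown and Gray [3]), and let $\pi$ be the projection of
$\Lambda^2S\cong\Lambda^2V\oplus\Lambda^3V$ onto the first summand.
If $d=10$, define $M_i\in\End(V)$ by $\ip{u,M_iw}=\ip{x_i,uv_iwx_i'}$, and let
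$[u,v,w]\in\Lambda^2S$ be the skew map $S^*\to S$ given by the antisymmetrized Clifford product of
$u,v,w\in V$.
We identify $\Lambda^{16}S$ with $\C$.

\begin{theorem}
For each $m$ one has $R_+/R_+^2\cong\bigoplus_\lambda\mathbb{S}_\lambda\C^m$, where $\lambda$
ranges over
\begin{equation}\label{list9}
(2),\ (2,2),\ (3,1^3),\ (4,1^4),\ (2,2,1^4),\ (1^8),\ (3,2,1^5),\ (3,1^7)
\end{equation}
if $d=9$, and over
\begin{equation}\label{list10}
\begin{array}{l}
(2,2),\ (4,1^4),\ (3,3,1^6),\ (4,2,2,1^8),\ (2^4,1^8),\ (1^{16}),\\[1mm]
(4,4,1^{12}),\ (5,2,2,1^{11}),\ (4,2,2,1^{12})
\end{array}
\end{equation}
if $d=10$.
If $d=9$, then $R$ is generated by the polarizations of
\begin{equation}\label{gen9}
\begin{array}{l}
\ip{x,v_1\cdots v_kx'}\quad(k=0,1,2,3),\qquad \Omega(x_1,\ldots,x_8),\\[1mm]
\Omega':=\Omega(x_1\wedge\cdots\wedge x_6\wedge\pi(x_7\wedge x_8)),\\[1mm]
\Omega'':=\Omega(x_1,\ldots,x_7,(x_8\circ x_9)x_{10}).
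\end{array}
\end{equation}
If $d=10$, then $R$ is generated by the polarizations of
\begin{equation}\label{gen10}
\begin{array}{l}
\ip{v_0,M_1\cdots M_kv_{k+1}}\quad(k=0,1,2,3),\\[1mm]
\tr(M_1M_2M_3M_4),\qquad x_1\wedge\cdots\wedge x_{16},\\[1mm]
f_1:=x_1\wedge\cdots\wedge x_{14}\wedge[x_1\circ x_1,\,x_1\circ x_2,\,x_2\circ x_2],\\[1mm]
f_2:=x_1\wedge\cdots\wedge x_{14}\wedge[x_1\circ x_1,\,x_1\circ x_2,\,x_1\circ x_3],\\[1mm]
f_3:=x_1\wedge\cdots\wedge x_{15}\wedge(x_1\circ x_2)(x_1\circ x_3)x_1.
\end{array}
\end{equation}
\end{theorem}

So the invariants of $\Spin(9)$ are generated in degree at most $10$, and degree $10$ is needed
precisely when $m\geq 7$.
For $\Spin(10)$ the bound is $20$, and it is attained precisely when $m\geq 14$.
The generator of type $(4,1^4)$ for $\Spin(10)$ is the invariant familiar from Berkovits' pure
spinor formalism [1].
For $m\leq 7$, this invariant and the quartic one suffice.
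Hence the coordinate ring of $\mathrm{Gr}(7,S)/\!/\Spin(10)$, which is Mukai's model [11] of the
moduli space of curves of genus $7$, consists of the $\mathrm{SL}(7)$-invariants in the algebra
generated by these two modules.
We do not determine the relations among the generators.

The proof uses the following classical facts (cf.\ [6], [15]).
Let $W$ be a space with a nondegenerate symmetric form, and let $\Sigma_\nu$ be the irreducible
module of the symmetric group $\Sy_n$ belonging to a partition $\nu$ of $n$.
The multilinear $\SO(W)$-invariants of vectors are polynomials in inner products and determinants.
The space $W^{\otimes n}$ is the direct sum of the span of the tensors divisible by the inner
product (in some two positions) and the space of traceless tensors, and the latter is
\begin{equation}\label{traceless}
\bigoplus_{|\nu|=n}W_{[\nu]}\otimes\Sigma_\nu .
\end{equation}
Here $\nu$ has at most $\dim W$ boxes in its first two columns, and the $W_{[\nu]}$ are pairwise
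nonisomorphic irreducible $\mathrm{O}(W)$-modules.
Tensoring $W_{[\nu]}$ with the determinant changes the length $\ell$ of the first column of $\nu$
into $\dim W-\ell$.
As an $\SO(W)$-module, $W_{[\nu]}$ is irreducible of highest weight $\nu$ if $2\ell<\dim W$.
If $2\ell=\dim W$, it has two summands, of highest weights $(\nu_1,\ldots,\pm\nu_\ell)$.

In Section \ref{sec2} we reduce the diagrams to graphs of maximum degree $3$.
In Section \ref{sec3} we show that such a graph is alternating in all legs outside its leaves.
This bounds the generators in terms of the exterior algebra of $S$.
Sections \ref{sec4} and \ref{sec5} decide which of the resulting candidates are needed.

\section{Proof of the theorem: reduction of diagrams}\label{sec2}

Let $I_N$ be the space of $G$-invariant multilinear forms in $N$ spinors.
As $-1\in G$, we can assume that $N$ is even.
Let $D_N\subseteq I_N$ be the span of the products of two invariants of positive degree.
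Its elements are called {\em decomposable}.
Set $Q_N:=I_N/D_N$.
By Schur--Weyl duality, for $|\lambda|=N$ and $\lambda$ with at most $m$ rows, the multiplicity of
$\mathbb{S}_\lambda\C^m$ in $R_+/R_+^2$ is that of $\Sigma_\lambda$ in $Q_N$.
So we have to determine the $\Sy_N$-modules $Q_N$.

A {\em diagram} consists of $N/2$ {\em lines}, whose ends (the {\em legs}) are labeled
$1,\ldots,N$, some {\em circles}, and some {\em chords}, whose ends (the {\em vertices}) lie on the
lines and circles.
Each circle contains a vertex.
If $d=10$, the vertices moreover have signs.
These alternate along each line and circle, and each line starts and ends with a positive vertex.

A diagram represents an element of $I_N$, as follows.
Assign a basis vector $e_i$ to each chord.
Take the factor $\ip{x_a,e_{i_1}\cdots e_{i_k}x_b}$ for each line with legs $a,b$, and the factor
$\tr(e_{i_1}\cdots e_{i_k})$ for each circle, where $e_{i_1},\ldots,e_{i_k}$ are the vectors met
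along it.
Then sum the product of these factors over all assignments.
Here positive vertices act from $S$ to $S^*$, and negative ones from $S^*$ to $S$.
For completeness we prove the following known fact.

\begin{proposition}\label{span}
$I_N$ is spanned by diagrams.
\end{proposition}

\begin{proof}
As the Clifford module is irreducible, the forms $\ip{x,w_1\cdots w_ky}$, with $w_j\in V$ (and $k$
odd if $d=10$), span all bilinear forms on $S$.
So $(S^*)^{\otimes N}$ is a quotient of a sum of tensor powers of $V$, and by reductivity $I_N$ is
the image of their $\SO(V)$-invariants.
These are built from inner products, which give chords, and determinants.
Since $e_1\cdots e_d$ acts on $S$ as a nonzero scalar, the determinant is a multiple of the
alternating sum of circles with $d$ vertices.
\end{proof}

For linear combinations of diagrams with $c$ chords, let $\equiv$ denote equality modulo $D_N$ and
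modulo diagrams with fewer than $c$ chords.
The identities \eqref{basic} can be applied to any part of a diagram, and their right-hand sides
have fewer vertices.
(A closed curve without vertices that arises in this way is a factor $16$ or $d$.)
This gives the following rules.
\begin{itemize}
\item[(A)]
Interchanging the chords at two consecutive vertices changes the sign.
Hence, as vectors are self-adjoint, interchanging the two ends of a segment with $k$ vertices
($k$ odd if $d=10$) gives the sign $(-1)^{k(k-1)/2}$.
\item[(B)]
$\ip{a\circ b,a'\circ b'}+\ip{a\circ b',a'\circ b}+\ip{a\circ a',b\circ b'}\equiv 0$.
\end{itemize}
In (B), $a,b,a',b'$ are the four arcs next to a chord, whose vertices are positive if $d=10$.

Call a diagram {\em reduced} if it is connected, it has no circles, no chord has both ends on the
same line, and each line has at most three vertices.

\begin{proposition}\label{reduced}
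If $\Gamma$ is not reduced, then $\Gamma\equiv 0$.
\end{proposition}

\begin{proof}
If a chord has both ends on one line or circle, we can make these ends consecutive by (A), and use
$\sum_ie_ie_i=d$.
A circle with fewer than $d$ vertices is an $\SO(V)$-invariant of fewer than $d$ vectors, so it can
be replaced by inner products.
In both cases $\Gamma\equiv0$, so assume that neither occurs.

Set $k:=d-5$, and suppose that some line or circle has at least $k$ vertices.
Consider $k$ consecutive vertices on it, together with the other ends of the first two of their
chords.
If $d=10$, we choose the segment so that it starts and ends with a positive vertex.
By (A), we can also make the two other ends positive, since a line or circle containing both has at
least three vertices.
This part of $\Gamma$ is the tensor
\[
\ip{z,(x\circ x')(y\circ y')w_3\cdots w_kz'},
\]
with $x,x',y,y',z,z'\in S$ and $w_j\in V$.
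We compute with it modulo parts having fewer vertices.
As $k\in\{4,5\}$, it is symmetric in $z,z'$, by (A).
So it is the polarization of
\[
T(z,x,y):=\ip{z,(x\circ x)Pz},\quad\text{where }P:=(y\circ y)w_3\cdots w_k .
\]
By (B), $(x\circ x)z\equiv-2(x\circ z)x$.
Hence, again using the symmetry in the two ends,
\[
T(z,x,y)\equiv-2\ip{x,(x\circ z)Pz}\equiv-2\ip{z,(x\circ z)Px}\equiv T(x,z,y).
\]
On the other hand, $T(z,x,y)\equiv-T(z,y,x)$, by (A).
As all transpositions in $\Sy_3$ are conjugate, $T\equiv0$, and so $\Gamma\equiv 0$.

In the remaining case, $\Gamma$ has no circles and each line has at most three vertices.
So $\Gamma$ is disconnected, and hence belongs to $D_N$.
\end{proof}

We view a reduced diagram as a connected graph, with the lines as {\em nodes} and the chords as
edges.
Nodes of degree $1$ are called {\em leaves}.
Nodes of degree $2$ or $3$, and their legs, are called {\em inner}.
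If $d=10$, all inner nodes have degree $3$.

\begin{proposition}\label{onebranch}
If $d=9$ and a reduced diagram $\Gamma$ has two nodes of degree $3$, then $\Gamma\equiv0$.
\end{proposition}

\begin{proof}
We apply induction on the least distance between two such nodes.
Let $u,u',w,w'$ stand for the vectors on chords other than the one to which (B) is applied.
If the two nodes are adjacent, then by (A) we can write them as
$\ip{(uu'a)\circ b,\,(wa')\circ(w'b')}$.
Both other terms in (B) contain a line with four vertices.
So $\Gamma\equiv0$ by Proposition \ref{reduced}.

Otherwise, the first two nodes of a shortest connecting path can be written as
$\ip{(ua)\circ(u'b),\,(wa')\circ b'}$, where $w$ is the second edge of the path.
In both other terms in (B), the chord $w$ starts at a node of degree $3$.
So the distance has decreased.
\end{proof}

A reduced diagram has {\em type} $(r,n)$ if it has $r$ inner nodes and $n$ leaves and, if $d=9$,
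at most one node of degree $3$.
Apart from the diagram $\ip{x_1,x_2}$ for $d=9$, we have $N=2r+2n$.
By connectivity, $n\leq r+2$.
If $d=10$, equality holds precisely for trees.
If $d=9$, then $n\leq 3$, and for $n=0,1,2,3$ the graph is, respectively, a cycle, a cycle with a
tail, a path, and a tree with one node of degree $3$.

A tree has $N/2-1$ chords, and any diagram with fewer chords is decomposable.
So for trees, rule (A) holds in $Q_N$.
If $d=9$, we can move the chord of a leaf to the end of the neighboring line.
If $d=10$ and $r\geq1$, we can do so for two leaves with a common neighbor.
Therefore:
\begin{equation}\label{graft}
\parbox{0.84\textwidth}{up to sign and modulo $D_N$, each tree with $r\geq 1$ arises from a smaller
tree by substituting $v_1x$ (if $d=9$) or $v_1v_2x$ (if $d=10$) for one variable.
If the smaller tree is decomposable, so is the larger.}
\end{equation}

\section{Proof of the theorem: bounding the multiplicities}\label{sec3}

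Give a diagram with $c$ chords {\em complexity} $2c$ if it has a line with at least three vertices,
and complexity $2c+1$ otherwise.
This defines a filtration of $Q_N$, and the associated graded module is isomorphic to $Q_N$.
Let $Q_{r,n}$ be its submodule spanned by the classes of the diagrams of type $(r,n)$.
By Section \ref{sec2}, for $N\geq4$ the graded module is the sum of the $Q_{r,n}$ with $2r+2n=N$.

If $r=0$, the only diagram is $\ip{x_1\circ x_2,x_3\circ x_4}$, up to relabeling.
By (B), $Q_{0,2}$ is $0$ or $\Sigma_{(2,2)}$.
For $r\geq 1$ and any partition $\nu$ of $n$, with conjugate $\nu'$, define
\[
\lambda(r,\nu):=(1^{2r+n})+\nu'.
\]

\begin{proposition}\label{bound}
Let $r\geq1$.
Each constituent of $Q_{r,n}$ is of the form $\Sigma_{\lambda(r,\nu)}$ with $|\nu|=n$, and it has
multiplicity at most $\dim\Hom_G(V_{[\nu]},\Lambda^{2r}S)$.
\end{proposition}

\begin{proof}
Let $E\subseteq Q_{r,n}$ be spanned by the classes of those diagrams of type $(r,n)$ in which the
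leaves carry the labels $\{1,2\},\ldots,\{2n-1,2n\}$.
So $E$ generates $Q_{r,n}$, and $\Sy_n$ acts on $E$ by permuting these pairs.

\medskip\noindent
{\em Claim. Each $t\in E$ is alternating in the inner legs, and
$(j\;2i-1)t+(j\;2i)t=-t$ for all $j>2n$ and $i\leq n$.}

\medskip
Indeed, let $t$ be the class of $\Gamma$.
By (A), $t$ is alternating in the two legs of any inner node.
Two adjacent inner nodes can be written as $\ip{(Pa)\circ b,(P'a')\circ b'}$, where $a,b,a',b'$ are
legs and each of $P,P'$ is a product of one or two vectors (two if $d=10$).
By (B), $\Gamma+(b\;b')\Gamma+\Gamma'\equiv0$, where in $\Gamma'$ the two nodes are replaced by
$\ip{(Pa)\circ(P'a'),b\circ b'}$.
If one of the two nodes has degree $3$, then $\Gamma'\equiv0$ by Proposition \ref{reduced}.
Otherwise $d=9$, and $\Gamma'$ has a new line with three vertices.
Then $\Gamma'\equiv0$ by Propositions \ref{reduced} and \ref{onebranch} if $\Gamma$ has a node of
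degree $3$, and $\Gamma'$ has lower complexity than $\Gamma$ if not.
So in each case $(b\;b')t=-t$.
Since the inner nodes span a connected subgraph, $t$ is alternating in all inner legs.

The second assertion follows from (A) and (B) if $j$ is a leg of the neighbor of the $i$-th leaf.
By the first assertion it then holds for all $j>2n$.
This proves the Claim.

\medskip
By the Claim, each element of $E$ is represented by a form
\[
T(x_{2n+1},\ldots,x_N;\,x_1\circ x_2,\ldots,x_{2n-1}\circ x_{2n})
\]
with $T\in(\Lambda^{2r}S^*\otimes V^{\otimes n})^G$.
If $T$ is divisible by the inner product of two of its vector arguments, this form is decomposable.
So by \eqref{traceless},
\begin{equation}\label{Ebound}
\dim\Hom_{\Sy_n}(E,\Sigma_\nu)\leq\dim\Hom_G(V_{[\nu]},\Lambda^{2r}S).
\end{equation}

Let $J_k:=\sum_{i<k}(i\;k)$ be the Jucys--Murphy elements.
The module $\Sigma_\lambda$ has a basis indexed by the standard tableaux and adapted to the chain
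$\Sy_1\subset\Sy_2\subset\cdots$, on which $J_k$ acts by the content (column minus row) of the box
containing $k$ (see [12]).
By the Claim, $J_{2n+j}$ acts on $E$ as $-n-j+1$, for $j=1,\ldots,2r$.
Moreover, $E$ is fixed by the group $K$ generated by $(1\;2),\ldots,(2n-1\;2n)$.
Let $L$ be the space of vectors in $\Sigma_\lambda$ with these two properties.
Restriction to $E$ embeds $\Hom_{\Sy_N}(Q_{r,n},\Sigma_\lambda)$ into $\Hom_{\Sy_n}(E,L)$.

Now an $\Sy_{2n}$-module $\Sigma_\mu$ has nonzero $K$-invariants only if $\mu$ has at most $n$ rows.
A box of content $-n$ can be added to such a $\mu$ only in position $(n+1,1)$, and then the
following boxes also lie in the first column.
So if $L\neq0$, then $\lambda$ arises by adding $2r$ boxes to the first column of a partition $\mu$
of $2n$ with exactly $n$ rows, and $L\cong\Sigma_\mu^K$.
Write $\mu=(1^n)+\nu'$, so that $\lambda=\lambda(r,\nu)$.
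By Schur--Weyl duality, $\Sigma_\mu^K$ is the space of weight $(2^n)$ in
$\mathbb{S}_\mu\C^n=\det\otimes\,\mathbb{S}_{\nu'}\C^n$.
As an $\Sy_n$-module, this is $\mathrm{sgn}\otimes\Sigma_{\nu'}=\Sigma_\nu$.
So \eqref{Ebound} gives the proposition.
\end{proof}

For $d=10$, the module $S$ is the abelian nilradical of a parabolic subalgebra of $E_6$.
So by a theorem of Kostant [8], $\Lambda^kS$ is the sum of one irreducible module for each
$k$-element upper set in the poset of weights of $S$, the highest weight being the sum of that set.
Writing $[\nu]$ for the module of highest weight $\nu$, this gives that $\Lambda^3S$ is irreducible
and that
\begin{equation}\label{kostant}
\begin{array}{ll}
\Lambda^2S=[1,1,1]&(120),\\
\Lambda^4S=[2,2]\oplus[2,1,1,1,\pm1]&(770+1050),\\
\Lambda^6S=[3,1,1]\oplus[2,2,1,1,\pm1]&(4312+3696),\\
\Lambda^8S=[4]\oplus[2,2,2]\oplus[3,1,1,1]\quad&(660+4125+8085).
\end{array}
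\end{equation}
The dimensions are given in parentheses, and the signs depend on the choice of $S$.
Moreover, $\Lambda^{16-k}S\cong(\Lambda^kS)^*$.

To recognize indecomposable invariants we use the following consequence of the
Littlewood--Richardson rule:
\begin{equation}\label{LR}
\parbox{0.84\textwidth}{if $\lambda$ occurs in a product of invariants of types $\mu$ and $\kappa$,
then $\lambda$ contains $\mu$, and $\lambda$ has at most as many rows as $\mu$ and $\kappa$
together.}
\end{equation}

\section{Proof of the theorem: the case $d=10$}\label{sec4}

As $\dim S=16$, only partitions with at most $16$ rows occur in $I_N$.
So in Proposition \ref{bound} we can assume $n\leq\min\{r+2,16-2r\}\leq 6$.
Under this condition, no $V_{[\nu]}$ with five or more rows has a summand in common with
$\Lambda^{2r}S$, by \eqref{kostant}.
Besides $(2,2)$, this leaves the following candidates, each with multiplicity at most $1$:
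\begin{equation}\label{cand10}
\begin{array}{c|c|c|c|c}
r&\nu&\lambda(r,\nu)&N&\text{rows}\\ \hline
1&(1^3)&(4,1^4)&8&5\\
2&(2,2)&(3,3,1^6)&12&8\\
3&(3,1,1)&(4,2,2,1^8)&16&11\\
4&(4)&(2^4,1^8)&16&12\\
8&\emptyset&(1^{16})&16&16\\
4&(2,2,2)&(4,4,1^{12})&20&14\\
4&(3,1^3)&(5,2,2,1^{11})&20&14\\
5&(3,1,1)&(4,2,2,1^{12})&20&15\\
6&(2,2)&(3,3,1^{14})&20&16
\end{array}
\end{equation}
The last one does not occur in $Q_{20}$, since a highest weight vector with $16$ rows is divisible
by $x_1\wedge\cdots\wedge x_{16}$.
We show that all the others do occur.

\begin{proposition}\label{deg20}
The invariants $f_1,f_2,f_3$ in \eqref{gen10} are nonzero highest weight vectors, of weights
$(4,4,1^{12})$, $(5,2,2,1^{11})$, and $(4,2,2,1^{12})$, respectively.
\end{proposition}

\begin{proof}
Write $x,y,z$ for $x_1,x_2,x_3$, and set $w:=x\circ x$, $u:=x\circ y$, and $u':=x\circ z$.
By \eqref{basic}, $wx=0$, and hence $w$ is orthogonal to $x\circ S$.

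Each $f_i$ has the stated multidegree, and is unchanged if a multiple of a variable is added to a
later variable.
This is clear for $f_1$ and $f_2$.
For $f_3$ it follows from $uwx=0$, $wu'x=-u'wx=0$, and $uux\in\C x$.
So it remains to show that $f_i\neq 0$.

Choose $x$ with $w\neq0$.
Then $x\circ S=w^\perp$.
Indeed, let $v$ be orthogonal to $x\circ S$, that is, $vx=0$.
For each $s\in S$, the Fierz identity gives
\[
vws=-2v(x\circ s)x=2(x\circ s)vx=0.
\]
So the element $vw=v\wedge w$ of $\mathfrak{so}(V)$ acts as $0$ on $S$, and hence $v\in\C w$.

So we can choose $y,z$ such that $u,u'$ are orthonormal.
Then $w,u,u'$ are linearly independent, and so $x,y,z$ span a $3$-dimensional space $Y$.
Each element of $Y\wedge S\subseteq\Lambda^2S$ has rank at most $6$.

Now $\ip{w,y\circ y}=-2\ip{u,u}=-2$, while $w$ and $y\circ y$ are isotropic and orthogonal to $u$.
So $w,u,y\circ y$ span a nondegenerate space.
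Hence $[w,u,y\circ y]$ is a nonzero multiple of a product of three unit vectors, and has rank $16$.
Moreover, $[w,u,u']=wuu'$ has rank $8$, as $w$ is nonzero and isotropic.
So neither belongs to $Y\wedge S$, which gives $f_1\neq0$ and $f_2\neq0$.

Finally, for each $v\in V$, as $[v,u,u']$ is skew,
\[
\ip{x,vuu'x}=\ip{v,u}\ip{w,u'}-\ip{v,u'}\ip{w,u}+\ip{u,u'}\ip{w,v}=0 .
\]
So $x\circ(uu'x)=0$.
As $s\mapsto x\circ s$ is injective on $Y$ and $uu'x\neq0$, we have $uu'x\notin Y$.
Hence $f_3\neq0$.
\end{proof}

By \eqref{LR} and \eqref{cand10}, each partition occurring in $D_{20}$ has at most $13$ rows, or
contains $(2^4)$, or has $16$ rows.
So $f_1,f_2,f_3$ are indecomposable, and they give all of $Q_{20}$.

Similarly, each partition occurring in $D_{16}$ has at most $10$ rows.
So the determinant is indecomposable, and so is any nonzero invariant of type $(2^4,1^8)$.
Such an invariant exists, since by Pieri's rule
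\[
\Lambda^{12}S\otimes\Lambda^4S\cong\mathbb{S}_{(2^4,1^8)}S\oplus(\Lambda^{13}S\otimes\Lambda^3S),
\]
while $\dim\End_G(\Lambda^4S)=2$ and $\dim\End_G(\Lambda^3S)=1$.
So $Q_{4,4}\neq0$.
By \eqref{Ebound}, $\Sy_4$ acts trivially on the corresponding space $E$.
Hence, by (A), a diagram of type $(4,4)$ has class $0$ if two leaves have a common neighbor.
The only other graph of this type is the $4$-cycle with a leaf at each node.
So $\tr(M_1M_2M_3M_4)$ provides the constituent $(2^4,1^8)$.

The constituent $(4,4,1^{12})$ of $Q_{20}$ can only come from $Q_{4,6}$.
So some tree with $r=4$ is indecomposable.
By \eqref{graft}, there are indecomposable trees with $r=3,2,1,0$.
Up to (A) and relabeling, these are the forms $\ip{v_0,M_1\cdots M_rv_{r+1}}$.
As all diagrams of lower complexity are decomposable, their classes in $Q_{r,r+2}$ are nonzero.
So they provide $(4,2,2,1^8)$, $(3,3,1^6)$, $(4,1^4)$, and $(2,2)$.
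This proves the theorem for $d=10$.

\section{Proof of the theorem: the case $d=9$}\label{sec5}

The $\SO(10)$-module $[\kappa]$ restricts to the sum of the $\SO(9)$-modules $[\nu]$ with
$\kappa_1\geq\nu_1\geq\kappa_2\geq\cdots\geq\nu_4\geq|\kappa_5|$, each taken once (cf.\ [6]).
Apply this to \eqref{kostant}, and recall that $n\leq3$.
Besides $(2)$ and $(2,2)$, Proposition \ref{bound} leaves the following candidates with $N\leq12$,
each with multiplicity at most $1$:
\begin{equation}\label{cand9}
\begin{array}{c|c|c|c}
r&\nu&\lambda(r,\nu)&N\\ \hline
1&(1,1)&(3,1^3)&6\\
1&(1^3)&(4,1^4)&8\\
2&(2)&(2,2,1^4)&8\\
4&\emptyset&(1^8)&8\\
2&(2,1)&(3,2,1^5)&10
\end{array}
\qquad
\begin{array}{c|c|c|c}
r&\nu&\lambda(r,\nu)&N\\ \hline
3&(1,1)&(3,1^7)&10\\
4&(1)&(2,1^8)&10\\
3&(1^3)&(4,1^8)&12\\
3&(2,1)&(3,2,1^7)&12\\
4&(2)&(2,2,1^8)&12
\end{array}
\end{equation}
For $N\geq14$, the only candidate with $n\leq1$ is $(1^{16})$.
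All others come from trees.

We use that $G\subset\SO(S)$, and identify $S^*$ with $S$.
Let $I'_N\subseteq I_N$ be spanned by the invariants divisible by some $\ip{x_i,x_j}$.
For $|\lambda|=N$, let $h(\lambda)$ be the multiplicity of $\Sigma_\lambda$ in $I_N/I_N'$.
By \eqref{traceless}, $h(\lambda)=\dim(S_{[\lambda]})^G$.
So
\begin{equation}\label{dual}
\parbox{0.84\textwidth}{$h(\lambda)$ does not change if the length $\ell$ of the first column of
$\lambda$ is replaced by $16-\ell$.}
\end{equation}
For $N=4,6$ we have $D_N=I_N'$.
By \eqref{LR} and \eqref{cand9}, the partitions in $D_8/I_8'$ have at most $4$ rows, and those in
$D_{10}/I_{10}'$ at most $6$.
Hence
\begin{equation}\label{hQ}
\parbox{0.84\textwidth}{$h(\lambda)$ is the multiplicity of $\Sigma_\lambda$ in $Q_N$ if
$N\in\{4,6\}$, or if $N\in\{8,10\}$ and $\lambda$ has at least $N-3$ rows.}
\end{equation}
In particular, $\Omega$ is indecomposable.
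Call a tensor {\em nonzero at $\lambda$} if its $\mathrm{O}(S)$-isotypic component of type
$S_{[\lambda]}$ is nonzero.

\begin{proposition}\label{omega1}
$\Omega'$ is nonzero at $(2,2,1^4)$.
\end{proposition}

\begin{proof}
The $\mathrm{O}(S)$-constituents of $\Lambda^6S\otimes\Lambda^2S$ belong to $(2,2,1^4)$, $(1^8)$,
$(2,1^6)$, $(2,1^4)$, $(1^6)$, and $(1^4)$, each occurring once.
By \eqref{cand9} and \eqref{hQ}, the last four contain no nonzero $G$-invariants.
So if the proposition fails, then $\Omega'=\gamma\Omega$ for some scalar $\gamma$.
That is, $\pi_{ij}\Omega=\gamma\Omega$ for all $i<j$, where $\pi_{ij}$ is $\pi$ acting in positions
$i$ and $j$.
As $\pi$ is a projection, $\gamma\in\{0,1\}$.

The Casimir operator of $\mathfrak{so}(9)$, suitably normalized, acts on $S$, $\Lambda^2V$, and
$\Lambda^3V$ as $9$, $14$, and $18$, respectively.
So it acts on $\Lambda^2S$ as $2\cdot9-4\pi$, and hence on $\Lambda^8S$ as
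$8\cdot9-4\sum_{i<j}\pi_{ij}$.
As it annihilates $\Omega$, we obtain $72=112\gamma$, a contradiction.
\end{proof}

For a subspace $U$ of $S$, let $U\circ U\subseteq V$ and $VU\subseteq S$ denote the spans of the
corresponding products.

\begin{proposition}\label{iso}
There is a $7$-dimensional totally isotropic subspace $U$ of $S$ with $U\circ U=V$ and $VU=S$.
\end{proposition}

\begin{proof}
We use \eqref{model}.
Let $u_1,\ldots,u_7$ be the imaginary units of $\Oc$, indexed by the points of the Fano plane.
Set $g_j:=-1$ for three noncollinear points $j$, and $g_j:=1$ for the other four.
The vectors $s_j:=(u_j,\mathrm{i}g_ju_j)$ span a totally isotropic space $U$, and
\[
s_j\circ s_j=(-2\mathrm{i}g_j,\,2),\qquad
s_j\circ s_k=(\mathrm{i}(g_k-g_j)u_ju_k,\,0)\quad(j\neq k).
\]
Each point lies on a line whose other two points $j,k$ satisfy $g_j\neq g_k$.
So $U\circ U=V$.

If $(p,q)$ is orthogonal to $VU$, then $(p,q)\circ s_j=0$, and so
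$q=-\mathrm{i}g_ju_j^{-1}pu_j$, for each $j$.
Conjugation by $u_j$ fixes $1$ and negates $u_l$ for $l\neq j$.
For each $l$, both signs occur among the $g_j$ with $j\neq l$.
So all coordinates of $p$ vanish, and hence $q=0$ as well.
\end{proof}

\begin{proposition}\label{omega2}
$\Omega''$ is nonzero at $(3,2,1^5)$ and at $(3,1^7)$.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_7$ be a basis of a totally isotropic space $U$.
The tensor
\[
(x_1\wedge\cdots\wedge x_7)\otimes x_1\otimes(x_1\otimes x_2-x_2\otimes x_1)
\]
is traceless and has symmetry type $(3,2,1^5)$.
By \eqref{basic}, $(x_1\circ x_1)x_2=-2(x_1\circ x_2)x_1$.
So the value of $\Omega''$ on this tensor is a nonzero constant times
$\Omega(x_1,\ldots,x_7,(x_1\circ x_1)x_2)$.

Suppose that this value is $0$ for every such $U$ and every basis.
Then the linear function $\Omega(x_1,\ldots,x_7,\cdot)$ vanishes on $(U\circ U)U$.
The variety of $7$-dimensional totally isotropic subspaces is irreducible.
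So by Proposition \ref{iso}, $(U\circ U)U=S$ for $U$ in a dense subset.
Hence $\Omega(x_1,\ldots,x_7,\cdot)=0$ for all $U$.
The vectors $x_1\wedge\cdots\wedge x_7$ span the irreducible $\SO(S)$-module $\Lambda^7S$.
So $\Omega=0$, a contradiction.
This proves the first assertion.

Next, for $v\in V$ define the $8$-form
$\Omega_v(x_1,\ldots,x_8):=\sum_{j}\Omega(x_1,\ldots,vx_j,\ldots,x_8)$.
The operators $v\in V$ on $S$ generate $\mathfrak{so}(10)$, which has no invariant in $\Lambda^8S$,
by \eqref{kostant}.
So $\Omega_v\neq0$ for some $v$.

If $x_1,\ldots,x_8$ is a basis of a totally isotropic space $U$, then
$\Omega_{x_1\circ x_1}(x_1,\ldots,x_8)$ is the value of $\Omega''$ on a traceless tensor of symmetry
type $(3,1^7)$.
Suppose that this value is always $0$.
Then $\Omega_v(x_1,\ldots,x_8)=0$ for each $v\in U\circ U$.
The maximal totally isotropic subspaces form two irreducible families, and each family has a member
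containing the space of Proposition \ref{iso}.
So $U\circ U=V$ on a dense subset of each family, and hence $\Omega_v(x_1,\ldots,x_8)=0$ for all $v$
and all $U$.
The vectors $x_1\wedge\cdots\wedge x_8$ from the two families span the two irreducible
$\SO(S)$-summands of $\Lambda^8S$.
So $\Omega_v=0$ for all $v$, a contradiction.
\end{proof}

By \eqref{hQ} and Propositions \ref{omega1} and \ref{omega2}, the forms $\Omega'$ and $\Omega''$
provide the constituents $(2,2,1^4)$, $(3,2,1^5)$, and $(3,1^7)$ of $Q_8$ and $Q_{10}$.

The constituent $(3,2,1^5)$ can only come from $Q_{2,3}$.
So the tree of type $(2,3)$ is indecomposable.
It arises by successive substitutions as in \eqref{graft} from each of the forms
$\ip{x,v_1\cdots v_kx'}$ with $k=1,2,3$.
So these forms are indecomposable as well.
As all diagrams of lower complexity are decomposable, their classes in $Q_{0,2}$, $Q_{1,2}$, and
$Q_{1,3}$ are nonzero.
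So they provide $(2,2)$, $(3,1^3)$, and $(4,1^4)$.
Together with $\ip{x,x'}$ and $\Omega$, this accounts for all partitions in \eqref{list9}.

It remains to exclude the other candidates.

\begin{proposition}
The partition $(2,1^8)$ does not occur in $Q_{10}$, and $Q_N=0$ for $N\geq12$.
\end{proposition}

\begin{proof}
By \eqref{cand9}, \eqref{dual}, \eqref{hQ}, and the above,
\[
\begin{array}{ll}
h(2,1^8)=h(2,1^6)=0,\qquad&h(2,2,1^8)=h(2,2,1^4)=1,\\[1mm]
h(4,1^8)=h(4,1^6)=0,&h(3,2,1^7)=h(3,2,1^5)=1.
\end{array}
\]
So $(2,1^8)$ and $(4,1^8)$ do not occur in $Q_{10}$ and $Q_{12}$.

Consider the invariants
\[
\begin{array}{l}
(a,b)\mapsto\Omega\wedge\pi(a\wedge b)\quad\text{in }\Lambda^{10}S\otimes S^{\otimes2},\\[1mm]
(a,b,c)\mapsto\Omega\wedge(a\circ b)c\quad\text{in }\Lambda^9S\otimes S^{\otimes3}.
\end{array}
\]
Each is a sum of products of $\Omega$ with an invariant of degree $4$, so each belongs to $D_{12}$.
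The Hodge star is an isomorphism $\Lambda^kS\to\Lambda^{16-k}S\otimes\det$ of
$\mathrm{O}(S)$-modules.
By the uniqueness of $\Omega$, we have $*\Omega=\pm\Omega$.
So applying the star to the first factor turns the two invariants into nonzero multiples of
$\Omega'$ and $\Omega''$.
By Propositions \ref{omega1} and \ref{omega2}, they are therefore nonzero at $(2,2,1^8)$ and at
$(3,2,1^7)$, respectively.
As these are partitions of $12$, the corresponding components are traceless.
Hence $D_{12}/I_{12}'$ contains the unique copies of $\Sigma_{(2,2,1^8)}$ and $\Sigma_{(3,2,1^7)}$
in $I_{12}/I'_{12}$.
So $Q_{12}=0$.

By \eqref{graft} and induction, each tree with $N\geq12$ is decomposable.
The only remaining candidate is $(1^{16})$.
We can choose $\Omega$ to be real on a Euclidean real form of $S$ preserved by the compact form of
$G$.
Then $\Omega\wedge\Omega=\pm\,\Omega\wedge*\Omega\neq0$.
So the determinant is decomposable, and $Q_N=0$ for all $N\geq12$.
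\end{proof}

This completes the proof of the theorem.

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] N. Berkovits, Super-Poincar\'e covariant quantization of the superstring,
{\em Journal of High Energy Physics} 04 (2000) 018.

\item[{[2]}] M. Berkooz, P. Cho, P. Kraus, M.J. Strassler,
Dual descriptions of SO(10) SUSY gauge theories with arbitrary numbers of spinors and vectors,
arXiv:hep-th/9705003, 1997.

\item[{[3]}] R.B. Brown, A. Gray, Riemannian manifolds with holonomy group Spin(9),
in: {\em Differential Geometry, in Honor of K. Yano}, Kinokuniya, Tokyo, 1972, pp. 41--59.

\item[{[4]}] C. Cs\'aki, M. Schmaltz, W. Skiba,
Confinement in $N=1$ supersymmetric gauge theories and model building tools,
{\em Physical Review D} 55 (1997) 7840--7858.

\item[{[5]}] P. Cvitanovi\'c, {\em Group Theory: Birdtracks, Lie's, and Exceptional Groups},
Princeton University Press, Princeton, New Jersey, 2008.

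\item[{[6]}] R. Goodman, N.R. Wallach, {\em Symmetry, Representations, and Invariants},
Springer, Dordrecht, 2009.

\item[{[7]}] F.R. Harvey, {\em Spinors and Calibrations}, Academic Press, Boston, 1990.

\item[{[8]}] B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem,
{\em Annals of Mathematics} 74 (1961) 329--387.

\item[{[9]}] J. Kotrbat\'y, T. Wannerer, Integral geometry on the octonionic plane,
arXiv:2209.14979, 2022.

\item[{[10]}] P.J. McNamara, A. Savage, The spin Brauer category,
{\em Forum of Mathematics, Sigma} 12 (2024).

\item[{[11]}] S. Mukai, Curves and symmetric spaces, I,
{\em American Journal of Mathematics} 117 (1995) 1627--1644.

\item[{[12]}] A. Okounkov, A. Vershik, A new approach to representation theory of symmetric groups,
{\em Selecta Mathematica (New Series)} 2 (1996) 581--605.

\item[{[13]}] G.W. Schwarz, Representations of simple Lie groups with regular rings of invariants,
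{\em Inventiones Mathematicae} 49 (1978) 167--191.

\item[{[14]}] G.W. Schwarz, Invariant theory of $G_2$ and $\mathrm{Spin}_7$,
{\em Commentarii Mathematici Helvetici} 63 (1988) 624--663.

\item[{[15]}] H. Weyl, {\em The Classical Groups: Their Invariants and Representations},
Princeton University Press, Princeton, New Jersey, 1939.
\end{itemize}
}

\end{document}
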